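\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}

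\begin{document}

\title[Isomorphism Conjecture with Linear Control]{Isomorphism Conjecture with Linear Control for Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the K-theoretic Isomorphism Conjecture holds with linear control for every Baumslag-Solitar group, with coefficients in any additive category.
\end{abstract}

\maketitle

\section*{Introduction}

Farrell and Wu \cite{FW} proved the K- and L-theoretic Isomorphism Conjecture for Baumslag-Solitar groups with coefficients in an additive category. So every K-theory class is assembled from cyclic subgroups. Their theorem does not say which subgroups are needed, or how far out in the group one has to go. In this paper we bound both, linearly in the size of the class.

Let $G$ be a group with a length function, acting on an additive category $\cA$. For $r>0$ we consider a spectrum $\bK^r(\cA[G])$, built from chain complexes with an $r$-controlled contraction, and an assembly map $\alpha_r$ into it. The source of $\alpha_r$ is glued from subsets of diameter at most $r$ in the orbits $G/H$, with $H$ virtually cyclic. The definitions are in Section \ref{s:def}. The colimit of the maps $\alpha_r$ is the usual assembly map. We say that $G$ has \emph{linear control with constant $C\ge1$} if the following hold for all $\cA$, all $r>0$ and all $j\in\Z$.
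\begin{itemize}
\item[(i)] Every element of $K^r_j(\cA[G])$ is mapped into the image of $\pi_j(\alpha_{Cr})$.
\item[(ii)] Every element of the kernel of $\pi_j(\alpha_r)$ becomes zero in the source of $\alpha_{Cr}$.
\end{itemize}
Our main theorem is the following.

\begin{thm}\label{main}
Every Baumslag-Solitar group, and more generally every generalized Baumslag-Solitar group, has linear control with respect to any word length. For the geometric length of Section \ref{s:main}, which is bi-Lipschitz equivalent to word length, one constant $C$ works for all of these groups.
\end{thm}

Letting $r\to\infty$ gives back the K-theoretic theorem of \cite{FW}. There is also a consequence which mentions only ordinary K-theory. Let $\cF(s)$ be the family of subgroups that are conjugate into $\langle g\rangle$ for some $g$ of length at most $s$. There are only finitely many such $g$.

\begin{cor}\label{short}
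Let $G$ be a generalized Baumslag-Solitar group with a word length. There is a constant $C$ such that, for all $\cA$, $j$ and $r$, the image of $K_j^r(\cA[G])$ in $K_j(\cA[G])$ lies in the image of the assembly map for the family $\cF(Cr)$.

For any ring $R$, the same conclusion holds for the class in $K_1(R[G])$ of an invertible matrix $u$ of any size, if the entries of $u^{\pm1}$ are supported in the ball of radius $r$. It also holds for the class in $K_0(R[G])$ of an idempotent matrix supported in that ball.
\end{cor}

The linear bound here cannot be improved; see Remark \ref{sharp}.

\begin{rem}
The Isomorphism Conjecture was proved for graphs of abelian groups by Gandini, Meinert and R\"uping \cite{GMR}, and for graphs of virtually cyclic groups by Wu \cite{Wu}. Bunke, Kasprowski and Winges \cite{BKW} extended its K-theoretic part to coefficients in stable $\infty$-categories. These results give no bound on the control. Quantitative assembly maps for $C^*$-algebras were introduced by Oyono-Oyono and Yu \cite{OY}. For controlled algebraic K-theory see Quinn \cite{Q}.
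\end{rem}

Recall that $BS(m,n)=\langle a,b\mid b^{-1}a^mb=a^n\rangle$, where $mn\neq0$. A \emph{generalized Baumslag-Solitar group} is the fundamental group of a finite graph of infinite cyclic groups. Such groups are torsion free, so their virtually cyclic subgroups are cyclic.

We will deduce Theorem \ref{main} from a general criterion. A pseudometric space has \emph{Nagata type} $(N,K)$ if, for every $D>0$, it has a cover by sets of diameter at most $KD$ such that each subset of diameter at most $D$ meets at most $N$ of them.

\begin{thm}\label{general}
Let $G$ be a group with a length function. Suppose that
\begin{itemize}
\item[(a)] $G$ satisfies the K-theoretic Isomorphism Conjecture with coefficients in stable $\infty$-categories;
\item[(b)] $G$ has a $\nu$-dimensional classifying space for virtually cyclic subgroups;
\item[(c)] every orbit $G/H$ with $H$ virtually cyclic has Nagata type $(N,K)$.
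\end{itemize}
Then $G$ has linear control, with a constant depending only on $\nu$, $N$ and $K$.
\end{thm}

The idea is that control can be moved into the coefficients. We show that, up to multiplying $r$ by an absolute constant, $\bK^r$ is a localizing invariant of a Rees construction. The conjecture with stable coefficients then applies to it directly. What remains is a Mayer-Vietoris argument on each orbit $G/H$, in the manner of Yu \cite{Y} and Bartels \cite{B}. Thus \cite{BKW} is an input, and we do not give a new proof of the uncontrolled conjecture. We treat K-theory only, and we make no claim about groups that fail (b) or (c).

\section{Controlled Assembly and Known Results}\label{s:def}

Throughout, $\bK$ is nonconnective K-theory and colimits are homotopy colimits. A \emph{stable category} is a small idempotent complete stable $\infty$-category.

A \emph{filtered category} is a small dg category $B$ whose morphism complexes have exhaustive increasing filtrations $F_w$, $w\in\R$. We require that $F_w=0$ for $w<0$, that identities lie in $F_0$, and that $F_w\circ F_{w'}\subset F_{w+w'}$. For $\lambda>0$ let $B^\lambda$ be the same dg category with $F_wB^\lambda=F_{\lambda w}B$. For $\lambda\le\lambda'$ the identity is a filtered functor $B^\lambda\to B^{\lambda'}$.

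Let $\Lambda=\Z[q^a\mid a\in\R,\ a\ge0]$, graded so that $q^a$ has \emph{weight} $a$. Let $\cV$ be the symmetric monoidal stable category of perfect graded $\Lambda$-modules. A \emph{$\Lambda$-category} is a stable category which is a module over $\cV$. Its objects $M$ have weight shifts $M(t)$ and natural maps $q^a\colon M\to M(a)$. Tensor products of $\Lambda$-categories are taken over $\cV$.

The Rees construction $\bigoplus_wF_wB$ is a graded dg category over $\Lambda$, with $q^a$ acting by inclusion. Let $\cR(B)$ be its $\Lambda$-category of perfect graded modules. It is generated by objects $x(t)$, for $x\in B$ and $t\in\R$, with
\[
\Hom(x(t),y(t'))=F_{t'-t}B(x,y).
\]
So its objects are retracts of finite complexes whose generators carry a radius. An entry of the differential from radius $t$ to radius $t'$ has length at most $t'-t$.

For a $\Lambda$-category $\cC$ and $L>0$, let $N_L(\cC)$ be the stable category of pairs $(M,h)$, where $h$ is a nullhomotopy of $q^L\colon M\to M(L)$. In $\cR(B)$ this means a contraction whose entries have length at most $t'-t+L$. Formally, let $\Lambda\langle\epsilon\rangle$ be the free dg algebra with $d\epsilon=q^L$, and let $\cS_L$ be its category of perfect graded modules. Then $N_L(\cC)$ is the category of $\cV$-linear exact functors $\cS_L\to\cC$. For $L\le L'$ there is a functor $N_L\to N_{L'}$, given by $h\mapsto q^{L'-L}h$. Put
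\[
\bK^{L,\lambda}(B)=\cofib\bigl(\bK(N_L\cR(B^\lambda))\to\bK(\cR(B^\lambda))\bigr),\qquad
\bK^r(B)=\bK^{\sqrt r,\sqrt r}(B).
\]
These spectra are functorial in $B$ and in increasing parameters. Multiplying radii by $\lambda$ identifies $\bK^{L,\lambda}(B)$ with $\bK^{L\lambda,1}(B)$. Hence $\bK^r(B)$ is the theory of contractions with control $r$. The square roots only fix the transition maps, which both dilate the radii and relax the bound on $h$.

\begin{lem}\label{limit}
$\colim_r\bK^r(B)\simeq\bK(B)$, the K-theory of the unfiltered dg category.
\end{lem}

\begin{proof}
Let $\cC_{\tors}\subset\cC$ consist of the objects on which some $q^a$ is null. It is the thick subcategory generated by the cones of the maps $q^a$. A mapping spectrum in $N_L(\cC)$ is the fiber of a map $\Hom(M,M')\to\Hom(M,M'(L))[-1]$. Increasing $L$ multiplies the second term by a power of $q$, which is eventually null. Hence $\colim_LN_L(\cC)\simeq\cC_{\tors}$.

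The quotient of $\cR(B^\lambda)$ by its torsion objects is obtained by inverting $q$, which forgets the filtration. By localization, $\colim_L\bK^{L,\lambda}(B)\simeq\bK(B)$ for every $\lambda$. Finally, the diagonal $L=\lambda$ is cofinal.
\end{proof}

A \emph{length function} on $G$ is a symmetric subadditive function $|\cdot|\colon G\to[0,\infty)$ with $|1|=0$. It gives each transitive $G$-set $S$ the pseudometric
\[
d(x,x')=\inf\{|g| : gx'=x\},
\]
and $G$-maps do not increase distances. For $V\subset S$ define a filtered category $B(S,V)$, or $B(V)$ for short. Its objects are the pairs $(x,a)$ with $x\in V$ and $a\in\cA$, and
\[
\Hom((x,a),(x',a'))=\bigoplus_{gx'=x}\cA(a,ga').
\]
The summand indexed by $g$ has filtration $|g|$. Composition is $(\psi,g')\circ(\varphi,g)=(g(\psi)\circ\varphi,\,gg')$. For $S=V=G/G$ this is $\cA[G]$. Without the filtration, $S\mapsto\bK(B(S))$ is the usual functor on the orbit category \cite{DL,BR}.

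Let $\Or$ be the category of orbits with virtually cyclic stabilizers. For $S\in\Or$ let $P_s(S)$ be the poset of nonempty subsets of diameter at most $s$. For the free orbit these span the Rips complex. Let $\cO_s$ be the category of pairs $(S,V)$ with $V\in P_s(S)$. Its morphisms are the $G$-maps $f\colon S\to S'$ with $f(V)\subset V'$. The \emph{controlled assembly map} is
\[
\alpha_r\colon\colim_{(S,V)\in\cO_r}\bK^r(B(V))\longrightarrow\bK^r(\cA[G]).
\]
The projection $\cO_s\to\Or$ is an opfibration with fibers $P_s(S)$, so
\begin{equation}\label{iterated}
\colim_{\cO_s}=\colim_{S\in\Or}\ \colim_{V\in P_s(S)}.
\end{equation}
The nonempty bounded subsets of $S$ form a directed set. For each of them, $B(V)\to B(S)$ is an equivalence of unfiltered categories. By Lemma \ref{limit}, $\colim_r\alpha_r$ is therefore the usual assembly map. Note also that (i) and (ii) hold as soon as $\cofib(\alpha_r)\to\cofib(\alpha_{Cr})$ is zero on homotopy groups.

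We will use the following known results.

\begin{prop}\label{known}
(1) Let $G$ be a generalized Baumslag-Solitar group. For every stable category $\cC$ with $G$-action, $\colim_{G/H\in\Or}\bK(\cC_{hH})\to\bK(\cC_{hG})$ is an equivalence. (This is the meaning of hypothesis (a).)

(2) Such a group has a $3$-dimensional classifying space for virtually cyclic subgroups.

(3) There is an absolute constant $K_0\geq 1$ such that every connected planar graph, and every geodesic space with a continuous injection into $\R^2$, has Nagata type $(4,K_0)$.

(4) For every $\Lambda$-category $\cD$, the functor $\cD\otimes-$ preserves colimits, fully faithful functors and exact sequences.

(5) Suppose a dg category has homotopically flat morphism complexes over the ground ring. Then its Verdier quotient by a set of objects is obtained by freely adjoining a contraction of each of these objects.
\end{prop}

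Part (1) is \cite[Theorem 1.7]{BKW}, (2) follows from \cite[Section 5]{DP}, and (3) is \cite[Theorems 1.1 and 1.2]{FP}. Part (4) holds because $\cV$ is rigid, being generated by invertible objects; see \cite{HSS}. Part (5) is due to Drinfeld \cite{Dr}. We apply it over the graded ring $\Lambda$, where the proof is the same.

\section{A Localizing Model for Controlled K-theory}\label{s:model}

The construction $N_L$ need not preserve colimits or exact sequences, so we replace it by a tensor product. Let $\cZ_L$ be the thick subcategory of the derived category of graded $\Lambda/q^L$-modules generated by the weight shifts of $\Lambda/q^a$, for $0<a\le L$. Restriction of scalars gives functors $\cZ_L\to\cZ_{L'}\to\cV$ for $L\le L'$. Put
\[
\bE^{L,\lambda}(B)=\cofib\bigl(\bK(\cZ_L\otimes\cR(B^\lambda))\to\bK(\cR(B^\lambda))\bigr).
\]
By Proposition \ref{known} (4), this is a localizing invariant of $\cR(B^\lambda)$ which preserves filtered colimits. Approximating torsion modules by modules over thickenings is a standard device in algebraic geometry \cite{GR}. The K-theory of filtered complexes with bounded torsion appears in \cite{BCZ}.

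\begin{lem}\label{inter}
There is an absolute constant $c\ge1$ such that the transition map $\bK^{L,\lambda}(B)\to\bK^{(c+1)L,\lambda}(B)$ factors through $\bE^{cL,\lambda}(B)$, naturally in $B$ and $\lambda$.
\end{lem}

\begin{proof}
We first show that $\colim_L\cZ_L\simeq\cV_{\tors}$. The modules $(\Lambda/q^a)(t)$ generate both sides, so it suffices to compare maps between them. Over $\Lambda/q^L$, the module $\Lambda/q^a$ has a free resolution with differentials alternately $q^a$ and $q^{L-a}$. Its generators have weights $0,a,L,L+a,\dots$. The module $(\Lambda/q^b)(t)$ lives in a bounded range of weights. So for large $L$ only the first two generators contribute to maps into it, and they compute the derived maps over $\Lambda$.

By rescaling weights it is enough to prove the lemma for $L=1$. Let $P\in\cS_1$ be the free module of rank one. Since $q$ is null on $P$, it is a retract of a shift of the cone of $q$. Hence it lies in the full subcategory
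\[
\cV_{\tors}\otimes\cS_1=\colim_c\,(\cZ_c\otimes\cS_1)
\]
of $\cS_1$. Fix $c\geq 1$, an object $z\in\cZ_c\otimes\cS_1$, and an equivalence of its image with $P$.

Let $\cC$ be a $\Lambda$-category. An object of $N_1(\cC)$ is a functor $F\colon\cS_1\to\cC$, with underlying object $F(P)$. Sending $F$ to $(1\otimes F)(z)$ gives the first of two exact functors
\[
N_1(\cC)\longrightarrow\cZ_c\otimes\cC\longrightarrow N_c(\cC).
\]
The second comes from the canonical nullhomotopy of $q^c$ on $\Lambda/q^c$-modules. Both are natural in $\cC$ and commute with the functors to $\cC$.

By naturality, the composite is determined by its value $(P,h)$ on the identity of $\cS_1$. The transition functor corresponds in the same way to $(P,q^{c-1}\epsilon)$. The two nullhomotopies differ by an element of $H_1(\Lambda\langle\epsilon\rangle)$, and $q=d\epsilon$ annihilates this group. So the two functors agree, over $\cC$, after passing to $N_{c+1}(\cC)$. Now take $\cC=\cR(B^\lambda)$.
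\end{proof}

The next lemma says that $\bE$ only sees short morphisms.

\begin{lem}\label{local}
Let $f\colon B'\to B$ be a filtered functor which is bijective on objects, and a quasi-isomorphism on $F_w$ for all $w<2L\lambda$. Then the map
\[
\cofib\bE^{L,\lambda}(f)\longrightarrow\cofib\bE^{L,2\lambda}(f)
\]
is null, naturally in $f$.
\end{lem}

\begin{proof}
We may assume $\lambda=1$. There are no maps $x(t)\to y(t')$ in $\cR(B)$ when $t'<t$. By additivity and passage to filtered colimits,
\[
\bK(\cR(B))\simeq\bigoplus_{t\in\R}\bK(F_0B).
\]
So $f$ induces an equivalence on $\bK(\cR(-))$ at every scale, and we only need to consider $\bK(\cZ_L\otimes\cR(-))$.

Let $\overline B$ be the Rees construction modulo $q^L$. Its part of weight $w$ is $F_w/F_{w-L}$. Since $q^L$ acts injectively, this is also the derived reduction. The category $\cZ_L$ is a module over perfect graded $\Lambda/q^L$-modules. Therefore $\cZ_L\otimes\cR(B)$ depends functorially on $\overline B$ alone, as a graded dg category over $\Lambda/q^L$.

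In weight $w$, the functor $\overline B\to\overline{B^2}$ is the map
\[
F_w/F_{w-L}\longrightarrow F_{2w}/F_{2w-2L},
\]
which is zero for $w\ge2L$. So it factors naturally through the quotient $\tau\overline B$ of $\overline B$ by the ideal of morphisms of weight at least $2L$. By hypothesis $\tau\overline{B'}\to\tau\overline B$ is a quasi-equivalence. Thus the map of cofibers factors naturally through a contractible spectrum.
\end{proof}

For a subset $W$ of an orbit we abbreviate $\bE^{L,\lambda}(B(W))$ to $\bE^{L,\lambda}(W)$.

\begin{lem}\label{mv}
Let an orbit $S$ be the union of subsets $U$ and $V$, with $d(U\setminus V,V\setminus U)\ge2L\lambda$. For $W\subset S$ let $\Psi_\lambda(W)$ be the cofiber of
\[
\bE^{L,\lambda}(W\cap U)\amalg_{\bE^{L,\lambda}(W\cap U\cap V)}\bE^{L,\lambda}(W\cap V)\longrightarrow\bE^{L,\lambda}(W).
\]
Then $\Psi_\lambda(W)\to\Psi_{2\lambda}(W)$ is null, naturally in $W$.
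\end{lem}

\begin{proof}
Replace $\cA$ by the chains on its standard simplicial resolution, whose morphism groups are free abelian. This is functorial, so $G$ still acts, and it does not change $\bE$. The Rees morphism complexes are now sums of complexes $\cA(a,ga')\otimes_\Z q^{|g|}\Lambda$, so they are homotopically flat.

Form the quotient of $B(W)$ by the objects over $W\cap U\cap V$, as in Proposition \ref{known} (5), giving the new contractions $\eta$ filtration $0$. Its morphisms are sums of words $f_k\eta f_{k-1}\cdots\eta f_0$ whose intermediate objects lie over $W\cap U\cap V$. The filtration of a word is the sum of the filtrations of its letters. This construction commutes with $B\mapsto B^\lambda$ and is natural in $W$.

Let $Q_U$ and $Q_V$ be the full subcategories of the quotient on the objects over $W\setminus V$ and $W\setminus U$ respectively. Let $Q$ be the full subcategory on both sets of objects. Then $Q_U$ models $B(W\cap U)/B(W\cap U\cap V)$, and likewise for $Q_V$. By localization, $\Psi_\lambda(W)$ is the cofiber of $\bE^{L,\lambda}$ applied to $Q_U\sqcup Q_V\to Q$. Here $\sqcup$ means that there are no nonzero morphisms between the two parts.

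By the triangle inequality, a word joining $Q_U$ to $Q_V$ in either direction has filtration at least $2L\lambda$. So Lemma \ref{local} applies.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We first prove Theorem \ref{general}, and then verify its hypotheses for generalized Baumslag-Solitar groups.

\begin{prop}\label{orbits}
If $G$ satisfies (a), then for every length function and all $L,\lambda$, the map
\[
\colim_{S\in\Or}\bE^{L,\lambda}(S)\longrightarrow\bE^{L,\lambda}(\cA[G])
\]
is an equivalence.
\end{prop}

\begin{proof}
The group $G$ acts on $\cC=\cR(B(G/1)^\lambda)$ by right translation of the free orbit. For $H\le G$ we have a decomposition of filtered groups
\[
\Hom((xH,a),(x'H,a'))=\bigoplus_{h\in H}\Hom((x,a),(x'h,a')).
\]
This is the formula for morphisms between generators of the homotopy orbits $\cC_{hH}$. So the canonical functor $\cC_{hH}\to\cR(B(G/H)^\lambda)$ is an equivalence. By Proposition \ref{known} (4), also
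\[
(\cZ_L\otimes\cC)_{hH}\simeq\cZ_L\otimes\cR(B(G/H)^\lambda).
\]
Apply (a) to $\cC$ and to $\cZ_L\otimes\cC$, and take cofibers.
\end{proof}

Next we cut each orbit into small pieces. A \emph{$D$-component} of a set is a maximal subset in which any two points are joined by a chain with steps of length at most $D$. The following recoloring is standard; see \cite[Proposition 2.5]{LS}.

\begin{lem}\label{color}
Let $X$ have Nagata type $(N,K)$, and put $K'=2N(K+1)$. For every $D>0$, $X$ is a union of $N$ subsets whose $D$-components have diameter at most $K'D$.
\end{lem}

\begin{proof}
Take a cover for the scale $2ND$. Let $M_i(x)$ be the set of its members that meet the closed ball of radius $iD$ about $x$. The sets $M_0(x)\subset\dots\subset M_N(x)$ are nonempty and have at most $N$ elements. Color $x$ by the least $i<N$ with $M_i(x)=M_{i+1}(x)$. If $x$ and $x'$ have color $i$ and $d(x,x')\le D$, then $M_i(x)=M_i(x')$. So a $D$-component of one color lies within $ND$ of a single member of the cover.
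\end{proof}

Fix $L$. For $S\in\Or$ put
\[
\Phi_{\lambda,s}(S)=\cofib\Bigl(\colim_{V\in P_s(S)}\bE^{L,\lambda}(V)\to\bE^{L,\lambda}(S)\Bigr).
\]

\begin{prop}\label{cut}
Let $S$ have Nagata type $(N,K)$, and put $\kappa=2^{N+1}(3K'+2)$. If $s\ge L\lambda$, then $\Phi_{\lambda,s}(S)\to\Phi_{\kappa\lambda,\kappa s}(S)$ is zero on homotopy groups.
\end{prop}

\begin{proof}
Put $D=2^{N+1}s$, and write $S=X_1\cup\dots\cup X_N$ as in Lemma \ref{color} for the scale $3D$. Let $U_i$ be the set of points at distance at most $D$ from some point of $X_i$, and let $V_i=S\setminus X_i$. Then
\[
S=U_i\cup V_i,\qquad d(U_i\setminus V_i,V_i\setminus U_i)\ge D.
\]
The $D$-components of $U_i$ have diameter at most $(3K'+2)D=\kappa s$.

Let $\Pi_i$ be the three-element poset $U_i\supset U_i\cap V_i\subset V_i$, and let $\Pi=\Pi_1\times\dots\times\Pi_N$. For $\pi\in\Pi$ let $W_\pi$ be the intersection of its entries. Since $\bigcap_iV_i=\emptyset$, every $W_\pi$ lies in some $U_i$. Let $\widehat\Pi$ be the poset of pairs $(\pi,Y)$, where $Y$ is a $D$-component of $W_\pi$, ordered by the order of $\Pi$ and inclusion. For $\mu\ge\lambda$ put
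\[
\Theta_\mu=\cofib\Bigl(\colim_{(\pi,Y)\in\widehat\Pi}\bE^{L,\mu}(Y)\to\bE^{L,\mu}(S)\Bigr).
\]

A set $V\in P_s(S)$ lies in $U_i$ if it meets $X_i$, and in $V_i$ otherwise. So there is a least $\pi(V)\in\Pi$ with $V\subset W_{\pi(V)}$, and $V$ lies in a single $D$-component $Y(V)$ of that set. We get order preserving maps
\[
P_s(S)\to\widehat\Pi\to P_{\kappa s}(S),\qquad V\mapsto(\pi(V),Y(V))\mapsto Y(V).
\]
Together with the inclusions $V\subset Y(V)$, they factor the transition map as
\[
\Phi_{\mu,s}(S)\to\Theta_\mu\to\Phi_{\mu,\kappa s}(S),
\]
naturally in $\mu$. It therefore suffices to show that $\Theta_\lambda\to\Theta_{2^{N+1}\lambda}$ is zero on homotopy groups.

The map defining $\Theta_\mu$ is a composite of $N+1$ maps. The first is
\[
\colim_{\pi\in\Pi}\ \bigoplus_Y\bE^{L,\mu}(Y)\longrightarrow\colim_{\pi\in\Pi}\bE^{L,\mu}(W_\pi).
\]
It is induced by the functors $\bigsqcup_YB(Y)\to B(W_\pi)$, which are isomorphisms on $F_w$ for $w<D$. The other $N$ maps remove the factors $\Pi_1,\dots,\Pi_N$ one at a time. The cofiber of the map removing $\Pi_i$ is a colimit, over $\Pi_{i+1}\times\dots\times\Pi_N$, of the spectra $\Psi_\mu(W)$ for the pair $(U_i,V_i)$.

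For $\mu\le2^N\lambda$ we have $2L\mu\le D$. By Lemmas \ref{local} and \ref{mv}, including their naturality, doubling $\mu$ then induces the null map on each of the $N+1$ cofibers. These cofibers are the layers of a filtration of $\Theta_\mu$, so $N+1$ doublings induce zero on its homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $A(L,\lambda,s)$ be the cofiber of
\[
\colim_{\cO_s}\bK^{L,\lambda}(B(V))\to\bK^{L,\lambda}(\cA[G]),
\]
and define $A'(L,\lambda,s)$ in the same way with $\bE$ in place of $\bK$. By \eqref{iterated} and Proposition \ref{orbits},
\[
A'(L,\lambda,s)\simeq\colim_{S\in\Or}\Phi_{\lambda,s}(S).
\]
This is the equivariant homology of the classifying space in (b), with coefficients in $\Phi_{\lambda,s}$. Its skeletal filtration has $\nu+1$ layers, each a sum of suspensions of spectra $\Phi_{\lambda,s}(S)$. Put $k=\kappa^{\nu+1}$. Applying Proposition \ref{cut} $\nu+1$ times shows that
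\[
A'(L,\lambda,s)\to A'(L,k\lambda,ks)
\]
is zero on homotopy groups whenever $s\ge L\lambda$.

Now let $\rho=\sqrt r$. By Lemma \ref{inter} the composite
\[
A(\rho,\rho,r)\to A'(c\rho,\rho,cr)\to A'(c\rho,k\rho,kcr)\to A((c+1)\rho,k\rho,kcr)
\]
is the transition map, and its middle arrow is zero on homotopy groups. The first term is $\cofib(\alpha_r)$. The last term maps to $\cofib(\alpha_{Cr})$ for $C=(c+1)^2k^2$.
\end{proof}

From now on $G$ is a generalized Baumslag-Solitar group. It acts cocompactly and without inversions on its locally finite Bass-Serre tree $T$.

There is a homomorphism from $G$ to the affine group of $\R$ which maps each vertex group isomorphically onto a group of translations. To construct it, choose the translation lengths along a maximal tree of the graph of groups, and send each stable letter to a suitable linear map. For $BS(m,n)$, the generator $a$ acts by $x\mapsto x+1$ and $b$ acts by $x\mapsto\frac mnx$.

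If all slopes are $\pm1$, let $Y=\R$. Otherwise let $Y$ be the hyperbolic upper half plane, on which $x\mapsto\mu x+\beta$ acts by $(y_1,y_2)\mapsto(\mu y_1+\beta,|\mu|y_2)$. Give $X=T\times Y$ the maximum metric, and fix a point $o=(v_0,y_0)$ with $v_0$ a vertex. The \emph{geometric length} is
\[
|g|=d(o,go).
\]
The next lemma is known; see \cite{CV}. We include the short proof.

\begin{lem}\label{qi}
The geometric length is bi-Lipschitz equivalent to any word length $\|\cdot\|$.
\end{lem}

\begin{proof}
Clearly $|g|=O(\|g\|)$. Conversely, let $a$ generate the stabilizer of $v_0$. Since $T$ is locally finite and the action is cocompact, we can write $g=g_1a^k$ with $\|g_1\|=O(|g|+1)$. Then $d(y_0,a^ky_0)=O(|g|+1)$. If $Y=\R$, this gives $|k|=O(|g|+1)$.

Otherwise it gives $\log(1+|k|)=O(|g|+1)$. In this case some $t\in G$ has slope of absolute value greater than $1$. Since $\langle a\rangle$ is commensurated, $ta^pt^{-1}=a^{p'}$ for some $p,p'$ with $|p'|>|p|>0$. Repeated division by $p'$ gives $\|a^k\|=O(\log(1+|k|)+1)$.

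In both cases $\|g\|=O(|g|+1)$. Finally, only the identity fixes $o$, so the additive constant can be dropped.
\end{proof}

\begin{lem}\label{disp}
Let $\gamma\in G$, $v\in T$, $y\in Y$ and $\rho\ge0$.

(1) The set $\{k\in\Z : d(v,\gamma^kv)\le\rho\}$ is a subgroup or an interval centered at $0$.

(2) If $\gamma$ preserves the orientation of $Y$, then $d(y,\gamma^ky)$ is nondecreasing in $|k|$. For any $\gamma$, it is nondecreasing in $|k|$ as $k$ runs over the odd integers.
\end{lem}

\begin{proof}
(1) Suppose $\gamma$ fixes a point $v'$. Then the set consists of those $k$ for which $\gamma^k$ fixes the point of $[v,v']$ at distance $\min\{\rho/2,d(v,v')\}$ from $v$. If $\gamma$ is hyperbolic with translation length $\ell$, then $d(v,\gamma^kv)=2d(v,\mathrm{axis})+|k|\ell$ for $k\ne0$.

(2) This is clear for $Y=\R$, and for translations of the half plane. In the remaining case we may assume that $\gamma$ acts on $\R$ by $x\mapsto\mu x$. Put $\theta=\frac k2\log|\mu|$ and $\delta=d(y,\gamma^ky)$. If $\mu^k>0$, then
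\[
\sinh^2(\delta/2)=\sinh^2\theta+(y_1/y_2)^2\sinh^2\theta.
\]
If $\mu^k<0$, the last $\sinh$ is replaced by $\cosh$. Both expressions are nondecreasing in $|k|$.
\end{proof}

\begin{prop}\label{nagata}
For the geometric length, every orbit $G/H$ with $H$ cyclic has Nagata type $(128,10K_0)$.
\end{prop}

\begin{proof}
The map $gH\mapsto Hg^{-1}o$ embeds $G/H$ isometrically in $H\backslash X$, so it suffices to treat this quotient. We use a fibering argument of the kind in \cite{BDLM}.

Suppose first that $H=\langle\gamma\rangle$ preserves the orientation of $Y$. The graph $H\backslash T$ has at most one cycle, so it is planar. The space $H\backslash Y$ is a line, a circle, a plane or an open annulus. By Proposition \ref{known} (3), their product has Nagata type $(16,K_0)$. Consider the $1$-Lipschitz map
\[
f\colon H\backslash X\longrightarrow(H\backslash T)\times(H\backslash Y).
\]

Let $A$ be a subset of the target, of diameter at most $R$, containing a point $(Hv,Hy)$. Put $z_k=H(v,\gamma^ky)$. To each point of $f^{-1}(A)$ we can assign an index $k$ such that the point is within $R$ of $z_k$. We have $d(z_k,z_l)\le3R$ if and only if $l-k$ lies in
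\[
J=\{i : d(v,\gamma^iv)\le3R\}+\{j : d(y,\gamma^jy)\le3R\}.
\]
By Lemma \ref{disp}, $J=p\Z+\{-b,\dots,b\}$ for some integers $p,b\ge0$.

Divide $\Z/p\Z$ into arcs of $b+1$ consecutive elements, allowing one shorter arc. Two indices in the same arc differ by an element of $J$, and a translate of $J$ meets at most four arcs. Group the points of $f^{-1}(A)$ by the arc of their index. This covers $f^{-1}(A)$ by sets of diameter at most $5R$, and a subset of diameter at most $R$ meets at most four of them.

Given $D$, apply this with $R=K_0D$ to each member of a cover of the target for the scale $D$. It follows that $H\backslash X$ has Nagata type $(64,5K_0)$.

In general the orientation preserving subgroup $H^+$ has index at most $2$ in $H$. The preimage in $H^+\backslash X$ of a set of diameter at most $D$ lies in two sets of diameter at most $2D$. So the image of a cover of $H^+\backslash X$ for the scale $2D$ is a cover of the required kind.
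\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{known} (1), (2) and Proposition \ref{nagata} verify the hypotheses of Theorem \ref{general} for the geometric length, with absolute constants. By Lemma \ref{qi}, hypothesis (c) also holds for any word length, with a different $K$.
\end{proof}

\section{Short conjugacy classes}

It remains to prove Corollary \ref{short}. By Lemma \ref{qi} we may use the geometric length.

\begin{lem}\label{gen}
Let $H\le G$ be cyclic. The subgroup generated by the elements of $H$ of length at most $\rho$ has a generator of length at most $\rho$.
\end{lem}

\begin{proof}
We may assume this subgroup is nontrivial. Let $\gamma$ generate it. The integers $k$ with $|\gamma^k|\le\rho$ have greatest common divisor $1$. By Lemma \ref{disp} (1), it follows that $d(v_0,\gamma v_0)\le\rho$. One of these $k$ is odd, so $d(y_0,\gamma y_0)\le\rho$ by Lemma \ref{disp} (2).
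\end{proof}

\begin{proof}[Proof of Corollary \ref{short}]
Let $\xi\in K_j(\cA[G])$ come from $K_j^r(\cA[G])$. Put $s=Cr$, with $C$ as in Theorem \ref{main}, and put $\lambda=\sqrt s$ and $L=c\sqrt s$. By that theorem and Lemma \ref{inter}, $\xi$ comes from $\colim_{\cO_s}\bE^{L,\lambda}(B(S,V))$. Let $D=2L\lambda=2cs$.

For $(S,V)\in\cO_s$ let $S_V$ be the $G$-set generated by $V$, subject only to those relations $gx=x'$ which hold in $S$ and have $x,x'\in V$ and $|g|<D$. It contains $V$, maps to $S$, and is functorial in $(S,V)$.

Fix $x\in V$. Since $s<D$, for each $x'\in V$ there is $g_{x'}$ of length less than $D$ with $g_{x'}x=x'$. So $S_V$ is transitive. The stabilizer of $x$ in $S_V$ is generated by the elements $g_{x''}^{-1}gg_{x'}$, where $gx'=x''$ is a defining relation. These have length less than $3D$, and they lie in the cyclic stabilizer of $x$ in $S$. By Lemma \ref{gen}, the stabilizers of $S_V$ belong to $\cF(3D)$.

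The functor $B(S_V,V)\to B(S,V)$ is bijective on objects and is an isomorphism on $F_w$ for $w<D$. By Lemma \ref{local}, $\xi$ comes from $\colim_{\cO_s}\bE^{L,2\lambda}(B(S_V,V))$. Forgetting control, it comes from $\colim_{\cO_s}\bK(B(S_V))$. The map from this spectrum to $\bK(\cA[G])$ factors through the assembly map for $\cF(3D)=\cF(6cCr)$. This proves the first assertion.

For the second, filter $\Z[t^{\pm1}]$ by giving $t^k$ filtration $|k|$. By Lemma \ref{limit}, the class of $t$ comes from $K_1^{c_0}(\Z[t^{\pm1}])$ for some absolute constant $c_0$. Let $\cA$ be the category of finitely generated free $R$-modules. The matrix $u$ defines a filtered functor from $\Z[t^{\pm1}]$ to $\cA[G]$ with its lengths divided by $r$. Hence $[u]$ comes from $K_1^{c_0r}(\cA[G])$, and the first assertion applies. For an idempotent, use $\Z[t]/(t^2-t)$ with $t$ in filtration $1$.
\end{proof}

\begin{rem}\label{sharp}
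Let $R=\Q[x]/(x^2)$ and $u=1+xg$, so that $u^{-1}=1-xg$. For $H\le G$, the spectrum $\bK(R[H])$ splits naturally as $\bK(\Q[H])$ plus a relative term. The relative term has no homotopy in degrees at most $0$. Its $\pi_1$ is the $\Q$-vector space on the conjugacy classes of $H$, and $1+xh$ represents the class of $h$. So $[u]$ lies in the image of the assembly map for $\cF(s)$ only if $g$ belongs to a member of $\cF(s)$.

If $g$ is not a proper power and is shortest in its conjugacy class, this forces $s\ge|g|$. There are arbitrarily long such elements already in $BS(1,1)=\Z^2$. Thus $Cr$ cannot be replaced by a sublinear function of $r$ in Corollary \ref{short}.
\end{rem}

\end{document}
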